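# NESTED BRST CHARGES AND THE MINIMAL MODELS OF W-STRINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(p,q)$ minimal model of the $W_n$ algebra, coupled to a free boson and a spin-$n$ ghost system, has a BRST charge built from the Miura operator. Its cohomology is computed at all momenta, levels and ghost numbers. At each momentum it is either zero or a picture-changed doublet of one explicitly given irreducible representation of the $(p,q)$ minimal model of $W_{n-1}$. This result is used to construct the nested quantum BRST charges of the $W_N$ string for every $N$, and to find their cohomology. In particular, the critical $W_N$ string has a charge $Q_0+Q_N$ in which $Q_N$ acts only on $N-2$ bosons and the higher-spin ghosts. The cohomology of $Q_N$ consists precisely of copies of the representations of the $N$'th unitary Virasoro minimal model.

## 1. Introduction

A string theory based on an extended conformal algebra has more constraints than the bosonic string, and it is natural to ask what is left when only the higher-spin constraints are imposed. For $W_N$ strings the answer has long been expected to be a minimal model. The central charges and intercepts of the critical theory point to the $N$'th unitary Virasoro model, with $c=1-6/N(N+1)$ [1].

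For $N=3$, a change of variables splits off a BRST charge involving one boson and the spin-three ghosts [2,3]. Hull [4] found infinitely many copies of the three Ising representations in its cohomology and gave evidence that there is nothing else. He also conjectured that for every $N$ there is a charge $Q_N$, acting on $N-2$ bosons and the ghosts of spins $3,\dots,N$, that gives the $N$'th minimal model in the same way.

Bergshoeff, Boonstra, Panda and de Roo [5] placed this in a larger pattern. The classical $W_N$ constraints can be recombined so that those of spins $n+1,\dots,N$ close among themselves, giving a nested sequence of BRST charges. They conjectured that the sequence survives quantisation and that, starting from a $(p,q)$ minimal model of $W_N$, it produces the $(p,q)$ minimal models of all the $W_n$ with $n<N$.

The quantum charges were found for $N\le4$ [3,5]. For general $N$, the first member of the critical sequence was constructed by Freeman and West [6], extending [7], and they showed that a $W_{N-1}$ algebra acts on its cohomology. The cohomologies have been studied through low-lying states and the action of screening and ground-ring operators [8–11]. The closest work to the present one is [10], which treats $N=3$ for general $(p,q)$. We know of no construction of the whole sequence for $N>4$, and no complete determination of these cohomologies for $N>3$.

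The purpose of this paper is to construct the nested charges and compute their cohomology for all $N$, $n$ and $(p,q)$. The basic step, from $W_n$ to $W_{n-1}$, is stated in section 2 and proved in sections 3 and 4. The general result is in section 5, and its consequences for critical strings are in section 6.

The argument runs as follows. The spin-$n$ BRST current is a product of $n$ first-order operators acting on a ghost. On suitable Fock spaces, these factors can be transferred one at a time to the anti-ghost, until the BRST charge is quadratic and its cohomology can be read off. A Fock resolution then gives the answer for a minimal model, and comparison with the dual resolution eliminates all unwanted representations. There turns out to be no cohomology at negative ghost number in the vacuum sector, so there is no obstruction to adding the next constraint.

Several ingredients come from earlier work. The use of Fock resolutions follows [12], and the basic step is a W-algebra analogue of the semi-infinite restriction of affine modules [13,14]. The factorised currents are modelled on the odd generators of the $sl(n|1)$ W-superalgebra [15], and the relevance of such superalgebras to W-strings goes back to [16]. The free-field representations of affine $gl(1|1)$ are standard [17]. The transfer of factors and the cocycles of section 3 were suggested by the generalised Miura operators of [18].

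## 2. Free Field Realisation of the Spin-$n$ Constraint

Fix coprime integers $p>q\ge n\ge3$ and put $\kappa=p/q$, $\epsilon=1-\kappa<0$. Fields will be identified with states, so that $\partial=L_{-1}$. For a field $A$ other than the stress tensor, $A_r$ denotes the residue of $z^rA(z)$ unless stated otherwise.

Take currents with $h_l(z)h_m(w)\sim\kappa\delta_{lm}/(z-w)^2$, $l,m=1,\dots,n$, and let $\bar h$ be their average. The $W_n$ algebra is generated by the coefficients of the Miura operator [19]

$$(\epsilon\partial+h_n-\bar h)\cdots(\epsilon\partial+h_1-\bar h)=\sum_{r=0}^nU_r(\epsilon\partial)^{n-r}.\tag{2.1}$$

Here $U_0=1$, $U_1=0$, and the stress tensor is $T_W=-U_2/\kappa$. Omitting $\bar h$ in (2.1) gives $W_n$ together with the free current $\sum h_l$. The irreducible quotient of the vacuum module of $W_n$ is the minimal model chiral algebra $\mathcal M_n$, with central charge

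$$c_n=(n-1)\left(1-n(n+1)\frac{(p-q)^2}{pq}\right).$$

The Fock module in which $h_l$ has momentum $\mu_l$ will be written $F(\xi)$, where $\xi_l=q(\mu_l-\epsilon(l-1))$. Acting with (2.1) on powers of $z$ shows that its highest weight depends on $\xi$ only up to permutations and a common shift. Let $L(\xi)$ be the irreducible module with this highest weight. The minimal modules have $\xi=pa-qa'$, with integer vectors satisfying

$$a_1<\dots<a_n<a_1+q,\qquad a'_1<\dots<a'_n<a'_1+p.\tag{2.2}$$

The vacuum has $a=a'=(0,1,\dots,n-1)$. The rotation

$$a\to(a_2,\dots,a_n,a_1+q),\qquad a'\to(a'_2,\dots,a'_n,a'_1+p)\tag{2.3}$$

merely permutes the $\xi_l$.

Let $R$ and $R'$ be the sets of residues of the $\xi_l$ modulo $p$ and $q$, and let $\sigma=\sum\xi_l$. Each set has $n$ elements, and $\sigma$ is congruent to the sum of each. Any such data determine a minimal module, since $R$ fixes $a'$ up to rotation and then $R'$ and $\sigma$ fix $a$. We denote it by $L(R,R',\sigma)$. The same notation applies to $n=2$, where the conformal weight is $[(\xi_1-\xi_2)^2-(p-q)^2]/4pq$.

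Now add anticommuting ghosts $\beta,\gamma$ of spins $n,1-n$, with $\gamma(z)\beta(w)\sim1/(z-w)$ and ghost current $j=\,:\!\gamma\beta\!:$. Add also a boson with $\partial\phi(z)\partial\phi(w)\sim-1/(z-w)^2$ and

$$T_\phi=-\tfrac12(\partial\phi)^2-\alpha_n\partial^2\phi,\qquad \alpha_n=(p+q)\sqrt{\frac{n(n-1)}{4pq}},\qquad J=\sqrt{\frac{\kappa(n-1)}{n}}\;\partial\phi.\tag{2.4}$$

The total stress tensor is $T=T_W+T_\phi+T_{\beta\gamma}$. The BRST charge is $Q=G_0$, where

$$G=\sum_{r=0}^nU_r\,(\epsilon\partial+J_{-1}-j_{-1})^{n-r}\gamma.\tag{2.5}$$

Let $\mathcal C(L,k)$ be the tensor product of a $W_n$ module $L$, the ghost space, and the $\phi$ Fock space with $qJ_0=k$. The operator $P=\partial Q/\partial k$ is proportional to the zero mode of the picture-changing operator $[Q,\phi]$ of [4].

For $L=L(R,R',\sigma)$, define

$$\eta=\frac\sigma n+\frac{(n-1)(p+q)}2-k.\tag{2.6}$$

The basic result is the following.

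*The current $G$ is primary of weight one, and $Q^2=0$. The ghost-number zero cohomology of the vacuum sector $\mathcal C(\mathcal M_n,0)$ is the chiral algebra $\mathcal M_{n-1}$, with stress tensor $T$. The cohomology of $\mathcal C(L,k)$ vanishes unless $\eta$ is an integer whose residues modulo $p$ and $q$ lie in $R$ and $R'$. In that case it is the $\mathcal M_{n-1}$ module*

$$H=L'\oplus PL',\qquad L'=L(R\setminus\eta,\ R'\setminus\eta,\ \sigma-\eta).\tag{2.7}$$

*The two summands have ghost numbers $g$ and $g+1$ where, writing $\eta=pu-qu'$ with integers $u,u'$,*

$$g=n-1+\sum_{l=1}^n\left(\left\lfloor\frac{u'-a'_l}p\right\rfloor-\left\lfloor\frac{u-a_l}q\right\rfloor\right).\tag{2.8}$$

Note that (2.8) is unchanged by (2.3) and by $(u,u')\to(u+q,u'+p)$.

When $(p,q)=(n+1,n)$, the algebra $\mathcal M_n$ is trivial and only the $r=0$ term of (2.5) remains. After bosonising the ghosts, $G$ is then proportional to the current of [6], up to a total derivative. For $n=3$, $Q$ is a multiple of the charge studied in [4]. In that case $\eta=8-k$, the states contain the factor $\exp(-k\alpha_3\phi/7)$, and (2.7), (2.8) give

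| $k$ | 8 | 7 | 6 | 5 | 4 | 3 | 2 | 1 |
|---|---|---|---|---|---|---|---|---|
| weight | 0 | 1/16 | 0 | none | 1/2 | 1/16 | 1/2 | none |
| $g$ | 2 | 2 | 2 | | 1 | 1 | 1 | |

The pattern repeats under $k\to k-8$, $g\to g-2$. This agrees with the series of operators found in [4], and shows that there are no others.

## 3. Equivalent Realisations and the $W_{n-1}$ Currents

In this section $W_n$ is realised by the free fields $h_l$. It is convenient to add one more boson that does not appear in $Q$. Take a current with $y(z)y(w)\sim-\kappa/(z-w)^2$ and momentum $\nu$, and put

$$J=\bar h-y,\qquad Z=n\bar h-y,\qquad Y=y+j.$$

The extra current $Z$ commutes with $J$ and with $h_l-\bar h$. For $F(\xi)$, the definition (2.6) with $\sigma=\sum\xi_l$ becomes $\eta=q\nu+p(n-1)$. Define

$$D_l=\epsilon\partial+(h_l-Y)_{-1},\qquad\bar D_l=-\epsilon\partial+(h_l-Y)_{-1},$$

and, for $i=0,\dots,n$,

$$G_{[i]}=D_n\cdots D_{i+1}\gamma,\qquad B_{[i]}=\bar D_1\cdots\bar D_i\beta.\tag{3.1}$$

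We call this the $i$'th realisation. The original one is $G_{[0]}=G$, $B_{[0]}=\beta$.

We first check that $G$ is primary. Give $Z$ the background charge for which $L_1\bar h=0$. Then

$$Y(z)Y(w)\sim\frac{\epsilon}{(z-w)^2},\qquad L_1h_l=\epsilon(n+1-2l),\qquad L_1Y=-1-(n-1)\epsilon.$$

Let $X_l=D_l\cdots D_1\gamma$, and suppose that $X_{l-1}$ is annihilated by the positive modes of $Y$ and $T$, as $X_0=\gamma$ is. It has $Y$-charge one and weight $l-n$, and does not involve $h_l$. Hence

$$Y_1X_l=(\epsilon-\epsilon)X_{l-1}=0,\qquad L_1X_l=\epsilon\,[2(l-n)+(n+1-2l)+(n-1)]X_{l-1}=0.$$

The higher modes give zero term by term. By induction, $G=X_n$ is primary of weight one.

Next we compare neighbouring realisations. Fix $i$ and put $E=h_i-y$. Since $j_{-1}\gamma=\partial\gamma$ and $j_{-1}\beta=-\partial\beta$, consider the two choices

$$\begin{aligned}\text{I:}&\quad\psi=D_i\gamma=(E-\kappa\partial)\gamma,&&\bar\psi=\beta,\\ \text{II:}&\quad\psi=\gamma,&&\bar\psi=\bar D_i\beta=(E+\kappa\partial)\beta.\end{aligned}\tag{3.2}$$

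In both, $Y,E,\psi,\bar\psi$ generate the same affine $gl(1|1)$ algebra. Besides the $YY$ product, the singular products are

$$YE\sim\frac\kappa{(z-w)^2},\qquad Y\psi\sim\frac\psi{z-w},\qquad Y\bar\psi\sim\frac{-\bar\psi}{z-w},\qquad \psi\bar\psi\sim\frac\kappa{(z-w)^2}+\frac E{z-w}.$$

The fields $D_n\cdots D_{i+1}\psi$ and $\bar D_1\cdots\bar D_{i-1}\bar\psi$ involve only these currents and the $h_l$ with $l\ne i$. They equal $G_{[i-1]},B_{[i-1]}$ in case I and $G_{[i]},B_{[i]}$ in case II.

Suppose that $e=\mu_i-\nu\notin\kappa\mathbb Z$. Then the Fock space of $h_i,y,\beta,\gamma$ is irreducible under $gl(1|1)$. To see this in case I, put

$$V(z)=\exp\sum_{m\ne0}\frac{E_mz^{-m}}{\kappa m},\qquad\text{so that}\qquad V\psi=\left(\frac ez-\kappa\partial\right)(V\gamma).$$

All the fields in this equation have regular mutual products. The modes of $V\psi$ are those of $V\gamma$ multiplied by the non-zero numbers $e+\kappa m$. An invariant subspace is therefore invariant under $V\gamma$, and hence under $\gamma$. It is also invariant under $\beta$, and so under $j$, $h_i$ and $y$, which means that it is zero or the whole space. Case II is the same with $\beta$ and $\gamma$ exchanged.

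Now take the state $|\mu_i,\nu\rangle$ in case I and the state $\beta(0)|\mu_i+1,\nu+1\rangle$ in case II. Both are annihilated by $\bar\psi_0$ and all positive modes of the currents, and both have $Y_0=\nu$, $E_0=e$. The two Fock spaces are thus irreducible modules with the same highest weight, and so are isomorphic. Counting oscillators shows that both are Verma modules. The isomorphism is consequently the ratio of two invertible matrices polynomial in the momenta, level by level, and is holomorphic for $e\notin\kappa\mathbb Z$.

We obtain an invertible map $S_i$ that raises $\mu_i$ and $\nu$ by one and lowers the ghost number by one. It intertwines

$$(G_{[i-1]},B_{[i-1]},Y,Z)\quad\text{with}\quad(G_{[i]},B_{[i]},Y,Z).\tag{3.3}$$

An expression formed from $G,B,Y,Z$ by operator products that vanishes in one realisation therefore vanishes on generic Fock spaces in all the others. Its matrix elements are polynomial in the momenta, so it vanishes identically. In particular $G_{[n]}=\gamma$ has a regular product with itself, so $G$ does too, and $Q^2=0$.

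The same principle gives the $W_{n-1}$ currents. In any realisation, put $\nabla=-\epsilon\partial-Y_{-1}$ and

$$g_r=\frac{G_r}{\prod_{i=1}^r(1-\epsilon i)},\qquad\sum_{l\ge0}\Gamma_lz^l=\exp\left(-\frac1\epsilon\sum_{m\ge1}\frac{Y_{-m}z^m}m\right).$$

The denominators are positive because $\epsilon<0$. From $[Y_m,G_r]=G_{r+m}$, $[\partial,G_r]=-rG_{r-1}$ and $[\partial,Y_{-m}]=mY_{-m-1}$, one finds

$$[g_r,\nabla]=g_{r-1}\quad(r\ge1),\qquad\Gamma_l\nabla=-\epsilon\partial\,\Gamma_l+\epsilon(l+1)\Gamma_{l+1}.$$

With $(s)_l=s(s+1)\cdots(s+l-1)$, define

$$O_s=\sum_{l\ge0}(s)_l(-\epsilon)^l\,\Gamma_l\,g_{s+l}.\tag{3.4}$$

The sum is finite on any state, and $O_0=Q$. The identity $(s)_l-l(s)_{l-1}=(s-1)_l$ gives

$$O_s\nabla=-\epsilon\partial\,O_s+O_{s-1}\qquad(s\ge1).\tag{3.5}$$

Put $O(\zeta)=\sum_{s\ge1}\zeta^{s-1}O_s$ and $\Theta(\zeta)=O(\zeta)B$. We evaluate this in the realisation $n-1$, where $G=(h_n-y-\kappa\partial)\gamma$. There $O(\zeta)\beta=1$, and $h_1,\dots,h_{n-1}$ commute with $G$ and $Y$. So for $l<n$, (3.5) gives

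$$O(\zeta)\bar D_l=(\zeta-\epsilon\partial+h_l)\,O(\zeta)+Q.$$

Applying this $n-1$ times,

$$\Theta(\zeta)=(\zeta-\epsilon\partial+h_1)\cdots(\zeta-\epsilon\partial+h_{n-1})\,1+Q(\cdots).\tag{3.6}$$

Write $\Theta(\zeta)=\sum_r\Theta_r\zeta^{n-1-r}$. Each $\Theta_r$ is closed, and the leading terms of (3.6) give $\Theta_0=1$ and $\Theta_1=Z$. By (3.3), the same is true in the original realisation. There $\Theta_r$ has spin $r$ and ghost number zero, and is built from $U_2,\dots,U_n,J,Z,\beta,\gamma$. The first term in (3.6) gives the coefficients of the adjoint of the Miura operator for $h_1,\dots,h_{n-1}$. These generate $W_{n-1}$ together with a free current.

Differentiating $Q^2=0$ and $[Q,A]=0$ with respect to $k$ shows that $P$ acts on the cohomology, squares to zero there, and (anti)commutes there with the modes $A$ of any closed field. We can now find the cohomology on Fock spaces.

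*Suppose that*

$$\xi_l-\eta\notin p\mathbb Z\qquad\text{for }l=1,\dots,n-1.\tag{3.7}$$

*Then $\mathcal C(F(\xi),k)$ has no cohomology unless $\xi_n=\eta$. If $\xi_n=\eta$, the cohomology is*

$$F(\xi_1,\dots,\xi_{n-1})\oplus PF(\xi_1,\dots,\xi_{n-1}),\tag{3.8}$$

*at ghost numbers $n-1$ and $n$, with the $\Theta_r$ acting as the Miura generators.*

Here and below the Fock space of $Z$, which is a common tensor factor, is suppressed.

To prove this, apply $S_1,\dots,S_{n-1}$ in turn. At the $i$'th stage $\nu$ has been raised by $i-1$, so that

$$qe=\xi_i-\eta+p(n-i).$$

Thus (3.7) is exactly the condition for all these maps to exist. In the realisation $n-1$, expand $\gamma=\sum\gamma_mz^{-m}$ and $\beta=\sum\beta_mz^{-m-1}$. Then

$$Q=\sum_mE_m\gamma_{-m},\qquad E=h_n-y,\qquad E_0=(\xi_n-\eta)/q.$$

With $E'=(h_n+y)/2\kappa$, the anticommutator of $Q$ with $\sum_{m\ne0}E'_{-m}\beta_m$ is the level operator for $h_n,y,\beta,\gamma$. Only the two ground states of these fields can contribute. On them $Q=E_0\gamma_0$ and $P=\gamma_0/q$.

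This gives (3.8), because the remaining labels have undergone only a common shift and the ghost number has been lowered by $n-1$. The action of the $\Theta_r$ follows from (3.6). Finally, differentiating the intertwining relation for $Q$ shows that the $S_i$ intertwine $P$ on cohomology.

## 4. BRST Cohomology

We need three facts about minimal models, valid for coprime $p,q\ge n\ge2$. For $(a,a')$ as in (2.2), let $\mathcal O(a)$ be the set of integer vectors $m$ that have the same sum as $a$ and, in some order, the same residues modulo $q$. This is an affine Weyl group orbit. Define

$$\ell(m)=-\sum_{i<j}\left\lfloor\frac{m_j-m_i}q\right\rfloor.\tag{4.1}$$

The *neighbours* of $a$ are its images under the simple reflections. Exchanging $a_i$ and $a_{i+1}$ gives a neighbour with $\ell=1$. Replacing $(a_1,a_n)$ by $(a_n-q,a_1+q)$ gives one with $\ell=-1$. We abbreviate $L(pm-qa')$ to $L[m]$, and similarly for $F[m]$.

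**(a)** *The irreducible $\mathcal M_n$ modules are exactly the minimal modules.*

This is Arakawa's theorem [20]. It excludes $L[m]$ for $m\ne a$, since this has the same $R,R',\sigma$ as $L[a]$ but a different set of labels.

**(b)** *The composition factors of $F[m]$ do not depend on the order of its labels, and are of the form $L[m']$ with $m'\in\mathcal O(a)$. The factor $L[a]$ occurs only for $m=a$, and then once. If $m'$ is a neighbour, $L[m']$ occurs only for $m=a$ or $m=m'$. A non-zero module generated by a highest-weight state of weight $pa-qa'$ is irreducible if it has no factor labelled by a neighbour.*

To obtain this, consider affine $sl(n)$ at shifted level $q/p$ and the regular dominant weight with shifted finite part $a-qa'/p$. Its integral Weyl group orbit consists of the weights $m-qa'/p$. The factors of the corresponding Verma modules respect the Bruhat order [21]. The maximal submodule of the dominant one is generated by the singular vectors belonging to the simple reflections [22].

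The "minus" Drinfeld–Sokolov reduction is exact and takes Verma modules to Verma modules. It takes irreducible modules to irreducible ones when the weight pairs non-integrally with all finite roots [23], as it does here. This proves (b) with Verma modules in place of Fock modules.

A Fock module is isomorphic to the Verma module with the same highest weight for generic $\xi$. The traces of weight-preserving products of modes at each level are polynomial in $\xi$, so they agree for all $\xi$. These traces determine the composition factors, and (b) follows.

**(c)** *There is a complex of $W_n$ modules with one term $F[m]$ in degree $\ell(m)$ for each $m\in\mathcal O(a)$, whose only cohomology is $L[a]$ in degree zero.*

Such resolutions were proposed in [24] and follow from [14], as noted there. Since the ordering of the labels matters here, we give the deduction.

At shifted level $q/p$, the admissible affine module with shifted highest weight $a$ has a resolution by the Wakimoto modules of shifted weights $m$, placed in degrees $\ell(m)$ [14]. Apply the Drinfeld–Sokolov reduction twisted by the dominant coweight whose shift by the Weyl vector is $a'$. This takes the Wakimoto module labelled by $m$ to $F[m]$, with no other cohomology [25]. The W-algebras at shifted levels $q/p$ and $p/q$ are the same subalgebra of the free fields.

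The resolution is unbounded, so we must check that it can be reduced term by term. Filter the total complex by the untwisted level. This is bounded below, and only finitely many Wakimoto modules contribute below a given level. It is changed only by the character term in the differential, which lowers it. A complex of this kind is therefore acyclic at a given W-algebra weight if it is acyclic there without the character term. This applies to the mapping cones comparing the resolution with the admissible module. It also applies to the tails of the resolution at large positive and negative degree, whose Fock modules have no states of that weight.

The complex of the $F[m]$ thus computes the twisted reduction of the admissible module. That module and its spectral flows are modules for the simple affine vertex algebra [26], whose reduction is $\mathcal M_n$ [23]. Its twisted reduction is hence an $\mathcal M_n$ module, and (a) and (b) leave only $L[a]$ in degree zero. This proves (c).

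The contragredient of $F(\xi)$ is $F(-\xi)$. Dualising the resolution of $L(-\xi)$ therefore gives a second resolution of $L(\xi)$. Its terms are the $F[m]$ *with their labels in reverse order, in degree $-\ell(m)$*.

We now prove (2.7). Replace $L$ in $\mathcal C(L,k)$ by one of its resolutions. The lowest weight of $F[m]$ grows quadratically with $m$, so the resulting double complex is finite-dimensional at each conformal weight, and its spectral sequences converge.

The $l$'th label of $F[m]$ is congruent to $-qa'_l$ modulo $p$, whatever $m$ is. If $\eta$ is congruent to none of these, every term is acyclic by (3.8), and $H=0$. Otherwise $\eta$ is congruent to exactly one of them. By a rotation (2.3) we can make this the last, so that $\eta=pu-qa'_n$.

Then (3.7) holds for every term of the first resolution, and the only terms that contribute are those with $m_n=u$. There are none unless the residue of $\eta$ modulo $q$ lies in $R'$. If it does, they are $m=(\bar m,u)$, where $\bar m$ runs over a single orbit $\mathcal O(\bar a)$ of rank $n-1$. The pair $\bar a$, $\bar a'=(a'_1,\dots,a'_{n-1})$ labels the module $L'$ of (2.7).

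The sum $\sum_l\lfloor(u-m_l)/q\rfloor$ is constant on $\mathcal O(a)$. Using (4.1), and (2.8) with $u'=a'_n$, the term $\bar m$ contributes $F[\bar m]$ at total ghost number

$$n-1+\ell(\bar m)-\sum_{l<n}\left\lfloor\frac{u-\bar m_l}q\right\rfloor=g+\ell(\bar m).\tag{4.2}$$

The first page of the spectral sequence thus has two rows, a complex $\mathcal D$ of these Fock modules and its copy $P\mathcal D$. The only possible higher differential goes from the second row to the first. It vanishes because it anticommutes with $P$ and is zero on the first row. Hence

$$H=K\oplus PK,\qquad K=H(\mathcal D).\tag{4.3}$$

The $\Theta_r$ act on $K$, and so on $PK$, with the relations of the Miura generators. Applying this to the vacuum sector and removing $\Theta_1=Z$, we obtain a homomorphism of chiral algebras from $W_{n-1}$ to the cohomology of $\mathcal C(\mathcal M_n,0)$.

We have no information yet on the differential of $\mathcal D$, and this is where the second resolution is used. Rotate the labels so that the distinguished one comes first, and hence last after reversal. The contributing terms are now $m=(u-q,\bar m)$, with the same $\bar m$ and $\bar a'$ as before. None of the $u-\bar m_l$ is divisible by $q$, so the total ghost number is

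$$n-1-\ell(\bar m)+\sum_{l<n}\left\lfloor\frac{\bar m_l-u+q}q\right\rfloor=g-\ell(\bar m).\tag{4.4}$$

By (4.3), the composition multiplicities of $K$ at each ghost number are determined by those of $H$. They are therefore the same for the two resolutions.

Let $\bar m$ be a neighbour of $\bar a$, so that $\ell(\bar m)=\pm1$. By (b) and (4.2), $L[\bar m]$ can occur in $K$ only at ghost numbers $g$ and $g+\ell(\bar m)$. By (4.4), it can occur only at $g$ and $g-\ell(\bar m)$. It can therefore occur only at $g$. Up to a shift of degree, $\mathcal D$ has the same terms as the resolution (c) of $L'$, so the alternating sum of the multiplicities of $L[\bar m]$ is zero. Hence *no factor labelled by a neighbour occurs in $H$.*

In the vacuum sector, (2.6) gives $\eta=p(n-1)$. Then $L'$ has labels $p(l-1)-ql$ and is the vacuum module, and (2.8) gives $g=0$. The image of $W_{n-1}$ is a highest-weight module with no factor labelled by a neighbour. By (b), the homomorphism factors through $\mathcal M_{n-1}$.

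The fields in the maximal ideal of $W_{n-1}$ are thus represented by BRST-exact fields, and act as zero on the cohomology in *every* sector. So $K$ is always an $\mathcal M_{n-1}$ module. By (a) and (b), its only possible factor is $L'$. This occurs exactly once in $\mathcal D$, at ghost number $g$, and so must survive. This proves (2.7) and (2.8).

In particular, the ghost-number zero cohomology of the vacuum sector is $\mathcal M_{n-1}$. The class of $T$ has spin two and generates translations, so it is the stress tensor of $\mathcal M_{n-1}$.

## 5. $W_N$-Strings

Now let $p>q\ge N\ge3$. For $3\le s\le N$, let $\mathcal K_s$ be the vacuum sector of a system $(\phi_s,\beta_s,\gamma_s)$, defined as in section 2 with $n=s$. For $2\le n\le N$, put

$$\mathcal A^{(n)}=\mathcal M_N\otimes\mathcal K_N\otimes\cdots\otimes\mathcal K_{n+1},$$

with total stress tensor $T^{(n)}$. Given a minimal $W_N$ module $L(R,R',\sigma_N)$ and momenta $k_N,\dots,k_{n+1}$, define recursively

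$$\eta_s=\frac{\sigma_s}s+\frac{(s-1)(p+q)}2-k_s,\qquad\sigma_{s-1}=\sigma_s-\eta_s.\tag{5.1}$$

The main result is the following.

*There are primary currents $G^{(n)}\in\mathcal A^{(n)}$, of weight one and ghost number one, whose charges $Q^{(n)}$ are nilpotent. They are nested: $G^{(N-1)}$ is (2.5), and setting $\gamma_n=0$ in $G^{(n-1)}$ gives $G^{(n)}$. The ghost-number zero cohomology of $\mathcal A^{(n)}$ is $\mathcal M_n$, with stress tensor $T^{(n)}$.*

*In a general sector, the cohomology of $Q^{(n)}$ vanishes unless $\eta_N,\dots,\eta_{n+1}$ are integers whose residues modulo $p$ are distinct elements of $R$, and whose residues modulo $q$ are distinct elements of $R'$. In that case it is*

$$L\big(R\setminus\{\eta_s\},\ R'\setminus\{\eta_s\},\ \sigma_n\big)\otimes\Lambda(P_{n+1},\dots,P_N),\qquad P_s=\frac{\partial Q^{(n)}}{\partial k_s}.\tag{5.2}$$

*Here $\Lambda$ is the exterior algebra. The lowest ghost number is the sum of the numbers (2.8) for the successive steps.*

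The proof is by downward induction on $n$, starting from $G^{(N)}=0$. Suppose that the result holds for some $n\ge3$. Then $\mathcal A=\mathcal A^{(n)}$ has no cohomology at negative ghost number. We wish to add the current (2.5), but its coefficients $U_r$ are available only as cohomology classes, and obey the $W_n$ algebra only up to exact terms. We must correct for this while keeping the current primary.

Let $\pi$ be the vacuum Fock space of $\phi_n$. Its central charge $1+12\alpha_n^2$ exceeds 25. By the Kac determinant, the Virasoro Verma module with this central charge and weight zero has just two composition factors, of weights 0 and 1. The same is true of $\pi$, which has the same character. Since $L_1\partial\phi_n\ne0$, the vacuum is the only singular vector in $\pi$. The dual of $\pi$ is therefore a Verma module, and is free over the lowering operators.

It follows that, for any graded Virasoro module $M$ with weights bounded below, projection onto the vacuum of $\pi$ gives an isomorphism

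$$\{\text{primary states of weight }\Delta\text{ in }M\otimes\pi\}\cong M_\Delta.\tag{5.3}$$

Indeed, such a primary state is an intertwiner for the positive Virasoro modes from the dual of $\pi$ to $M$, and its value on the generator is arbitrary. Let $\Pi_\Delta$ be the space of primary states of weight $\Delta$ in $\mathcal A\otimes\mathcal K_n$. By (5.3), the $Q^{(n)}$-cohomology of $\Pi_\Delta$ is the space of primary states of weight $\Delta$ in $H(\mathcal A)\otimes\mathcal K_n$.

The space $\mathfrak g=\Pi_1/\partial\Pi_0$ is a finite-dimensional Lie superalgebra, with bracket $[A,A']=A_0A'$ and differential $Q^{(n)}$. Write $\mathfrak g^{i,r}$ for the part with old ghost number $i$ and $(\beta_n,\gamma_n)$ ghost number $r$.

For $r\ne0$, the derivative $\partial$ is injective on both $\mathcal A\otimes\mathcal K_n$ and $H(\mathcal A)\otimes\mathcal K_n$, as one sees from the component of highest weight in $\mathcal K_n$. The long exact sequence then shows that the cohomology of $\mathfrak g^{\bullet,r}$ vanishes for $i<0$. For $i=0$ it consists of the primary currents of ghost number $r$ in $\mathcal M_n\otimes\mathcal K_n$, modulo total derivatives.

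Choose a cocycle $\Omega_1\in\mathfrak g^{0,1}$ representing (2.5). We solve successively

$$Q^{(n)}\Omega_r=-\frac12\sum_{t=1}^{r-1}[\Omega_t,\Omega_{r-t}],\qquad\Omega_r\in\mathfrak g^{1-r,r}.\tag{5.4}$$

By the Jacobi identity and the earlier equations, the right-hand side is a cocycle in $\mathfrak g^{2-r,r}$. For $r=2$ its class vanishes because (2.5) has a regular product with itself. For $r>2$ it is exact because $2-r<0$. So (5.4) can always be solved, and the process terminates because $\mathfrak g$ is finite-dimensional. Choosing primary representatives, the current

$$G^{(n-1)}=G^{(n)}+\sum_{r\ge1}\Omega_r\tag{5.5}$$

has a nilpotent charge. Every added term contains $\gamma_n$, which gives the nesting.

To find its cohomology, filter by the new ghost number. The filtration is finite at each weight. The first differential is $Q^{(n)}$, which gives zero or (5.2), tensored with the new fields. The next is induced by $\Omega_1$, and is the charge of section 2 acting on the minimal module in (5.2). By (2.7), its cohomology occupies at most two adjacent values of the new ghost number. All later differentials change that number by at least two, and so vanish.

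The leading terms of the operators $P_s$ are the previous $P_s$ for $s>n$, and the operator $P$ of (2.7) for $s=n$. They therefore generate the cohomology freely from its part of lowest ghost number. They anticommute with each other on cohomology, and commute with the closed fields of ghost number zero, as in section 3. The filtration respects operator products, so the ghost-number zero vacuum cohomology is $\mathcal M_{n-1}$ as a chiral algebra, acting as stated. This completes the induction.

It remains to check that these charges impose the $W_N$ constraints. Define the *symbol* of a field by discarding all terms that contain an anti-ghost or a derivative of $U_r$, $J_s$ or $\gamma_s$. More precisely, it is the image in Zhu's $C_2$ quotient modulo the anti-ghosts, and so is multiplicative. With $f_n(\zeta)=\sum_rU_r\zeta^{n-r}$, the symbol of (2.5) is $\gamma f_n(J)$.

The symbol of $\Theta(\zeta)$ is homogeneous of degree $n-1$ in $\zeta,y,h_l$, and is symmetric in the $h_l$. It gives the leading dependence on the momenta of the zero-mode eigenvalues on the ground state. By (3.8), it equals $\prod_{l<n}(\zeta+h_l)$ when $y=h_n$. These properties determine it, since the difference of two solutions would be divisible by $\prod_l(y-h_l)$, which has degree $n$. It is therefore the quotient of $\prod_l(\zeta+h_l)$ on division by $\zeta+y$. After removing $Z$, this reads

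$$f_{n-1}(\zeta)=\frac{f_n(\zeta')-f_n(J)}{\zeta'-J},\qquad\zeta'=\zeta-\frac J{n-1}.$$

The $\Omega_r$ with $r\ge2$ contain anti-ghosts and have zero symbol. An exact term in $\Omega_1$ could change the coefficient of $\gamma_n$ only by multiples of the earlier constraints, whose spins are too large. Iterating, the symbol of $G^{(n)}$ is $\sum_{s>n}\gamma_sw_s$, where $w_s$ is the divided difference

$$w_s=f_N[t_N,\dots,t_s],\qquad t_s=J_s-\sum_{r>s}\frac{J_r}{r-1}.\tag{5.6}$$

The conditions $w_N=\dots=w_{n+1}=0$ say that $\prod_{s>n}(\zeta-t_s)$ divides $f_N(\zeta)$. They are the triangular form of the $W_N$ constraints, which equate the Miura polynomial of the bosons with that of the matter.

For trivial matter, $f_N=\zeta^N$ and $w_s$ is the complete symmetric polynomial of degree $s$ in $t_s,\dots,t_N$. For example, take $N=4$ and put $J_s=(s-1)B_{s-1}$. Then

$$w_4=81B_3^4,\qquad w_3=8B_2^3+12B_2B_3^2+20B_3^3,$$

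which agree with the nested constraints of [5], up to the sign of $w_4$.

## 6. Critical Strings and Unitary Minimal Models

The critical $W_N$ string has $(p,q)=(N+1,N)$. Then $\mathcal M_N$ is trivial, and $\mathcal A^{(n)}$ consists only of free bosons and ghosts. We may take $\xi_l=l-1$, so that $\sigma_N=N(N-1)/2$. The cohomology (5.2) is non-zero precisely when the $\eta_s$ are integers that are distinct modulo $N$, distinct modulo $N+1$, and different from $-1$ modulo $N+1$.

Every minimal module of $\mathcal M_n$ occurs. Its $n$ labels can be given a common shift so as to avoid the residue $-1$ modulo $N+1$. The Chinese remainder theorem then gives $\eta_s$ with the complementary residues, and their sum can be adjusted by multiples of $pq$ to give the required $\sigma_n$. Each module occurs infinitely often, since shifting one $\eta_s$ by $npq$ only gives the remaining labels a common shift.

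For $n=N-1$, this shows that the spin-$N$ model of [4,6,7] is the first unitary $W_{N-1}$ minimal model, with $c=2(N-2)/(N+1)$.

For $n=2$, the operator $Q_N=Q^{(2)}$ acts on $N-2$ bosons and the ghosts of spins $3,\dots,N$. Its cohomology consists of the irreducible representations of the $N$'th Virasoro minimal model and nothing else, with the multiplicities given by (5.2). Add any matter system $X$ with $c=26-c_2$ and the spin-two ghosts $b,c$, and put

$$Q_0=\oint c\left(T_X+T^{(2)}+\tfrac12T_{bc}\right),\qquad\hat Q=Q_0+Q_N.\tag{6.1}$$

Since $G^{(2)}$ is primary, $Q_N$ commutes with $T^{(2)}$ as an operator, and so $\hat Q^2=0$. Taking the $Q_N$-cohomology first leaves copies of the BRST complex of the bosonic string, with matter consisting of $X$ and the minimal model. This is the structure conjectured in [4]. The same construction for general $(p,q)$ gives the non-critical version proposed in [5,10].

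The free-field vertex operators of closed states act on the cohomology. They induce intertwining operators between the modules (5.2), so their operator products obey the minimal-model fusion constraints. We have not computed the coefficients in these products, and we do not claim that every allowed coupling is non-zero. Nor have we constructed a canonical transformation from (6.1) to a charge written in the Miura basis. For $N>4$, the identification of (6.1) as a $W_N$ string charge rests on its field content and its constraints (5.6). The comparison of the two string theories at higher genus also remains open.

## References

1. S.R. Das, A. Dhar and S.K. Rama, Int. J. Mod. Phys. **A7** (1992) 2295; H. Lu, C.N. Pope, S. Schrans and K.W. Xu, Nucl. Phys. **B385** (1992) 99.
2. H. Lu, C.N. Pope, S. Schrans and X.J. Wang, Nucl. Phys. **B408** (1993) 3.
3. E. Bergshoeff, H.J. Boonstra, M. de Roo, S. Panda and A. Sevrin, hep-th/9303051.
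4. C.M. Hull, hep-th/9305098.
5. E. Bergshoeff, H.J. Boonstra, S. Panda and M. de Roo, hep-th/9307046.
6. M. Freeman and P. West, hep-th/9312010.
7. H. Lu, C.N. Pope and X.J. Wang, hep-th/9304115.
8. H. Lu, C.N. Pope, K. Thielemans and X.J. Wang, hep-th/9308114.
9. H. Lu, C.N. Pope, X.J. Wang and K.W. Xu, Class. Quantum Grav. **11** (1994) 967.
10. E. Bergshoeff, J. de Boer, M. de Roo and T. Tjin, hep-th/9312185.
11. H.J. Boonstra, hep-th/9401164.
12. G. Felder, Nucl. Phys. **B317** (1989) 215; B.H. Lian and G.J. Zuckerman, Phys. Lett. **B254** (1991) 417; P. Bouwknegt, J. McCarthy and K. Pilch, Commun. Math. Phys. **145** (1992) 541.
13. S. Hosono and A. Tsuchiya, Commun. Math. Phys. **136** (1991) 451.
14. T. Arakawa, Represent. Theory **18** (2014) 183, arXiv:1207.4276.
15. B.L. Feigin and A.M. Semikhatov, Nucl. Phys. **B698** (2004) 409; T. Creutzig, N. Genra and S. Nakatsuka, arXiv:2005.10713.
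16. M. Bershadsky, W. Lerche, D. Nemeschansky and N.P. Warner, Nucl. Phys. **B401** (1993) 304.
17. V. Schomerus and H. Saleur, Nucl. Phys. **B734** (2006) 221.
18. T. Procházka and M. Rapčák, JHEP **05** (2019) 159; T. Procházka, JHEP **12** (2019) 099.
19. V.A. Fateev and S.L. Lukyanov, Int. J. Mod. Phys. **A3** (1988) 507.
20. T. Arakawa, Ann. Math. **182** (2015) 565, arXiv:1211.7124.
21. V.G. Kac and D.A. Kazhdan, Adv. Math. **34** (1979) 97.
22. V.G. Kac and M. Wakimoto, Proc. Natl. Acad. Sci. USA **85** (1988) 4956.
23. T. Arakawa, Invent. Math. **169** (2007) 219, math/0506056.
24. E. Frenkel, V. Kac and M. Wakimoto, Commun. Math. Phys. **147** (1992) 295; P. Bouwknegt, J. McCarthy and K. Pilch, hep-th/9110007.
25. T. Arakawa and E. Frenkel, Compos. Math. **155** (2019) 2235, arXiv:1807.01536.
26. T. Arakawa, Duke Math. J. **165** (2016) 67, arXiv:1207.4857, and the result of I. Frenkel and F. Malikov quoted there.
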